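\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\GS}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two-sided spectral estimates on graphs]
{Two-sided spectral estimates for Schr\"odinger type operators:\\
the case of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BB$ be the Birman--Schwinger operator of a non-negative potential, or measure, on a locally finite combinatorial or metric graph. For every $q\in(0,\infty)$ we find necessary and sufficient conditions for $\BB$ to lie in the Schatten class $\GS_q$ or in the weak class $\Sigma_q$. Nothing is assumed about the size of the degrees, the edge lengths, or the decay of the heat kernel, and the constants in the two-sided estimates depend only on $q$. The conditions are expressed through capacities and, for all classes except $\Sigma_1$, through explicit integrals involving the Green function. For metric graphs we also characterize the potentials that obey the Weyl law.
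\end{abstract}
\maketitle

\section{Introduction}

The Birman--Schwinger principle \cite{Bir} reduces the count of negative eigenvalues of $-\Delta-\alpha V$, for all $\alpha>0$ at once, to the study of the eigenvalues $\lambda_j$ of a single operator $\BB$. Power bounds in $\alpha$ then become statements about membership of $\BB$ in the classes $\GS_q$ and $\Sigma_q$.

Rozenblum and Solomyak \cite{RS10} studied this question on metric graphs with bounded degrees, with edge lengths bounded above and below, and with heat kernel of order $O(t^{-D/2})$ at infinity, $D>2$. Their Theorem 5.3 gives a criterion for $q>1/2$. It is explicit for $q<D/2$. For $q\ge D/2$ it refers to the same question on the underlying combinatorial graph, which is left open. At $q=1/2$ their Theorem 5.5 gives a sufficient condition for the Weyl law, and they indicate that a criterion could be found for their class of graphs. Sufficient conditions for $q\ge D/2$, and sparse potentials, are treated in \cite{RS09,RS11}. The Rozenblum--Lieb--Cwikel bounds for graphs in \cite{MV,EKMN,KN} are upper estimates that rely on heat kernel or Sobolev inequalities.

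Two-sided estimates are known in special geometries. For strings they go back to Kac \cite{Kac}; see \cite{LRW} for the history and for canonical systems. Metric trees are studied in \cite{NS}. In $\R^d$, estimates in terms of dyadic cubes go back to \cite{Fef,KS,RoSe}. For general graphs the closest results known to us are the higher order Cheeger inequalities. They compare $\lambda_j$ with the number $\gamma_j$, the best lower bound for the ratio of mass to capacity that $j$ disjoint condensers can share. The relation $\lambda_1\asymp\gamma_1$ is due to Maz'ya \cite{Maz}, and lower bounds for $\lambda_j$ by means of condensers are developed in \cite{GNY}. Hua, M\"unch and Wang \cite{HMW} proved that $\gamma_j/2\le\lambda_j\le Cj^6\gamma_j$. The method of Lee, Oveis Gharan and Trevisan \cite{LGT} loses only a power of $\log j$ if the index may change by a constant factor. Some loss is unavoidable in a termwise comparison, so these inequalities do not decide membership in $\GS_q$ or $\Sigma_q$.

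We show that the loss disappears in the quasi-norms: on every graph and for every $q\in(0,\infty)$,
\[
 \|\BB\|_{\GS_q}\asymp\|\{\gamma_j\}\|_{\ell^q},\qquad
 \|\BB\|_{\Sigma_q}\asymp\|\{\gamma_j\}\|_{\ell^q_w}.
\]
We also evaluate the quasi-norms directly. If $G$ is the Green function, $R$ the effective resistance and $d\mu=V\,dy$, then
\[
 \sum_j\lambda_j^q\asymp
 \begin{cases}
 \displaystyle\int d\mu(x)\int_0^{G(x,x)}\bigl(\sigma\,\mu\{y:G(x,y)>\sigma\}\bigr)^{q-1}d\sigma,& q\ge1,\\[3mm]
 \displaystyle\int d\mu(x)\int_0^{G(x,x)}\bigl(r\,\mu\{y:R(x,y)<r\}\bigr)^{q-1}dr,& q<1.
 \end{cases}
\]
The second integral is modelled on Kac's criterion. There are similar formulas for $\Sigma_q$ with $q\ne1$; for $\Sigma_1$ we obtain only the criterion in terms of $\gamma_j$. Thus all three hypotheses of \cite{RS10} are removed, and the ranges $q\le1/2$ and $q\ge D/2$ are covered. The main results are Theorems \ref{capthm} and \ref{greenthm}, and Theorem \ref{weylthm} on the Weyl law.

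\section{Operators on general spaces}\label{general}

\subsection{Forms and Green functions}
Let $X$ be a locally compact separable metric space. Let $\CD$ be a linear space of real continuous functions on $X$ with compact support, and let $\ba$ be a positive definite quadratic form on $\CD$. We write $H$ for the completion of $\CD$ in the metric $\ba$, and make two assumptions.

\smallskip
\noindent\textbf{(M)} If $T:\R^m\to\R^k$ is Lipschitz with constant $L$ in the Euclidean norms, $T(0)=0$, and $u=(u_1,\dots,u_m)\in\CD^m$, then $T(u)\in\CD^k$ and
$\sum_i\ba[T_i(u)]\le L^2\sum_j\ba[u_j]$.

\smallskip
\noindent\textbf{(G)} $H$ is a space of functions on $X$ with a continuous reproducing kernel $G(x,y)$. That is, $G_x:=G(x,\cdot)\in H$ and $u(x)=\ba[u,G_x]$ for $u\in H$.

\smallskip
We call $G$ the Green function and
\[
 R(x,y)=\ba[G_x-G_y]=G(x,x)+G(y,y)-2G(x,y)
\]
the effective resistance. For $u\in H$,
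\begin{equation}\label{point}
 u(x)^2\le G(x,x)\,\ba[u],\qquad (u(x)-u(y))^2\le R(x,y)\,\ba[u],
\end{equation}
and both constants are optimal. In particular, $u$ is continuous. A bounded sequence in $H$ that converges pointwise converges weakly, so (M) extends from $\CD$ to $H$.

\begin{lem}\label{maxpr}
We have $0\le G(x,y)\le G(x,x)$. For $\sigma>0$ the function
$w_{x,\sigma}=\sigma^{-1/2}\min(G_x,\sigma)$ satisfies $\ba[w_{x,\sigma}]\le1$.
\end{lem}
\begin{proof}
Let $\phi:\R\to\R$ be non-decreasing and $1$-Lipschitz, with $\phi(0)=0$. Then $2\phi(z)-z$ is $1$-Lipschitz. Expanding the inequality $\ba[2\phi(u)-u]\le\ba[u]$, we get
\begin{equation}\label{phi}
 \ba[\phi(u)]\le\ba[u,\phi(u)].
\end{equation}
Hence $\ba[\phi(G_x)]\le\phi(G(x,x))$. Take in turn $\phi(z)=\min(z,0)$, $\phi(z)=(z-G(x,x))_+$ and $\phi(z)=\min(z,\sigma)$.
\end{proof}

\subsection{Combinatorial and metric graphs}
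Our graphs are connected and every vertex has finite degree. For a combinatorial graph with weights $g_e>0$, $X$ is the vertex set, $\CD$ consists of the finitely supported functions, and
\[
 \ba[u]=\sum_{e=(v,v')}g_e\,(u(v)-u(v'))^2 .
\]
For a metric graph $\Gamma$ with edge lengths $l_e\in(0,\infty)$, we take $X=\Gamma$, $\CD=H^1_{\rm comp}(\Gamma)$ and $\ba[u]=\int_\Gamma (u')^2dy$. In both cases (M) is checked edge by edge.

Let $\dist$ be the path metric, with $l_e=1/g_e$ in the combinatorial case. Then $(u(x)-u(y))^2\le\dist(x,y)\,\ba[u]$. Suppose that the graph is transient, i.e., $u(v_0)^2\le C\ba[u]$ on $\CD$ for some vertex $v_0$. Then an $\ba$-Cauchy sequence converges locally uniformly, and its derivatives (or differences) converge in $L^2$ to those of the limit. So (G) holds, and
\begin{equation}\label{Rd}
 R(x,y)\le\dist(x,y).
\end{equation}
If the graph is not transient, we add $u(v_0)^2$ to $\ba[u]$. This changes the counting function $n(s)$, defined next, by at most one. In this sense our results apply to all graphs.

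\subsection{The Birman--Schwinger operator}
Let $\mu\ge0$ be a Radon measure on $X$, and put $\bb[u]=\int u^2d\mu$. For $s>0$, let $n(s)$ be the supremum of the dimensions of subspaces of $\CD$ on which $\bb-s\ba$ is positive definite. On a metric graph with $d\mu=V\,dy$, the number $n(1/\alpha)$ counts the negative eigenvalues of $-\Delta-\alpha V$. Define $\lambda_1\ge\lambda_2\ge\dots$ in $[0,\infty]$ by $n(s)=\#\{j:\lambda_j>s\}$.

Convergence in $H$ implies pointwise convergence, so the form $\bb$ on $\CD$ is closable in $H$. It generates a self-adjoint operator $\BB\ge0$. By the variational principle, $\BB$ is compact if and only if $\lambda_j\to0$, and then the positive $\lambda_j$ are its positive eigenvalues. We write
\[
 \|\BB\|_{\GS_q}^q=\sum_j\lambda_j^q=q\int_0^\infty s^{q-1}n(s)\,ds,\qquad
 \|\BB\|_{\Sigma_q}^q=\sup_{s>0}s^qn(s),
\]
allowing infinite values. The class $\Sigma_q^{(0)}\subset\Sigma_q$ is defined by $n(s)=o(s^{-q})$ as $s\to0$.

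If $\mu$ has compact support, the restriction map $J:H\to L^2(\mu)$ is Hilbert--Schmidt, $\BB=J^*J$, and $JJ^*$ is the integral operator with kernel $G$. For general $\mu$, the definition shows that $n(s)$ is the supremum of the counting functions of the restrictions of $\mu$ to compact sets. By monotone convergence we therefore always have
\begin{equation}\label{trace}
 \sum_j\lambda_j=\int G(x,x)\,d\mu(x).
\end{equation}

For $s>0$, the form $\ba^s=\ba+s^{-1}\bb$ on $\CD$ also satisfies (M). It satisfies (G) by \eqref{point} and the closability of $\bb$. We mark the objects belonging to the pair $(\ba^s,\mu)$ by the superscript $s$. Directly from the definitions,
\begin{equation}\label{shift}
 \lambda_j^s=\frac{s\lambda_j}{s+\lambda_j}\le s,\qquad n(s)=n^s(s/2).
\end{equation}
Since $\int_0^tn(s)\,ds=\sum_j\min(\lambda_j,t)$, formula \eqref{trace} for $\ba^t$ gives
\begin{equation}\label{restrace}
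 \frac12\int_0^tn(s)\,ds\le\int G^t(x,x)\,d\mu(x)\le\int_0^tn(s)\,ds .
\end{equation}

\begin{lem}\label{resolvent}
If $\mu$ has compact support, then $\int G^s_x\,d\mu\le s$ and
\begin{equation}\label{resid}
 G(x,y)=G^s(x,y)+s^{-1}\int G^s(x,z)G(z,y)\,d\mu(z).
\end{equation}
In particular, $0\le G^s\le G$.
\end{lem}
\begin{proof}
The forms $\ba$ and $\ba^s$ are equivalent, and \eqref{resid} is the identity $G_y(x)=\ba^s[G^s_x,G_y]$. Next let $u=G^s_x$ and $\phi(z)=\min(z,\varepsilon)$. By \eqref{phi},
\[
 \varepsilon\ge\phi(u(x))=\ba^s[u,\phi(u)]\ge s^{-1}\int u\min(u,\varepsilon)\,d\mu .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Condensers}
A condenser is a pair $(F,\Omega)$ with $F$ compact, $\Omega$ open and $F\subset\Omega$. Its capacity is
\[
 \Capa(F,\Omega)=\inf\{\ba[u]:u\in H,\ u\ge1\text{ on }F,\ u=0\text{ outside }\Omega\}.
\]
Let $N(s)$ be the supremum of the numbers of condensers $(F_i,\Omega_i)$, with pairwise disjoint $\Omega_i$, such that $\mu(F_i)>s\Capa(F_i,\Omega_i)$ for each $i$. Define $\gamma_1\ge\gamma_2\ge\dots$ by $N(s)=\#\{j:\gamma_j>s\}$. The next lemma is standard; its second part is Maz'ya's truncation argument \cite{Maz}.

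\begin{lem}\label{cond}
$1^\circ$ $N(2s)\le n(s)$.

$2^\circ$ Let $u_1,\dots,u_m\in H$ satisfy $u_iu_j=0$ for $i\ne j$, and $\bb[u_i]>16s\,\ba[u_i]$ for all $i$. Then $N(s)\ge m$.
\end{lem}
\begin{proof}
$1^\circ$ Take $m$ condensers counted by $N(2s)$, and admissible functions $u_i$ with $\mu(F_i)>2s\,\ba[u_i]$. The function $z\mapsto\max(0,z_1,\dots,z_m)+\min(0,z_1,\dots,z_m)$ is $\sqrt2$-Lipschitz and equals $\sum z_i$ on the coordinate axes. Hence $u=\sum c_iu_i$ satisfies $\ba[u]\le2\sum c_i^2\ba[u_i]$. It follows that $\int_{\bigcup F_i}u^2d\mu>s\,\ba[u]$ unless all $c_i$ vanish. So the counting function of $\mu$ restricted to $\bigcup F_i$ is at least $m$.

$2^\circ$ Let $u=|u_i|$, $\Omega=\{u>0\}$ and $v_k=\min((u-2^{k-1})_+,2^{k-1})$, $k\in\Z$. By (M), $\sum_k\ba[v_k]\le\ba[u]\le\ba[u_i]$. Every compact $F\subset\{u\ge2^k\}$ has $\Capa(F,\Omega)\le4^{1-k}\ba[v_k]$. If $\mu(F)\le s\Capa(F,\Omega)$ for all such $F$ and $k$, then
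\[
 \bb[u_i]\le\sum_k4^{k+1}\mu\{u\ge2^k\}\le16s\,\ba[u_i],
\]
a contradiction. So each of the disjoint sets $\{u_i\ne0\}$ carries a condenser counted by $N(s)$.
\end{proof}

\section{Upper estimates}\label{upper}

\subsection{Level sets of the Green function}
For $x\in X$ and $\sigma>0$ put
\[
 E(x,\sigma)=\{y:G(x,y)>\sigma\},\qquad h(x,\sigma)=\sigma\,\mu(E(x,\sigma)).
\]
Note that $h(x,\sigma)=0$ for $\sigma\ge G(x,x)$. Let
\begin{equation}\label{Phi}
 \Phi(t)=\int\meas\{\sigma>0:h(x,\sigma)>t\}\,d\mu(x),\qquad t>0.
\end{equation}
If $\mu$ is restricted to compact sets exhausting $X$, the corresponding functions increase to $\Phi$. We fix the sequence
\[
 \omega_k=k\log^2(k+1),\quad k\ge1,\qquad\text{and set}\quad S=\sum_k\omega_k^{-1}<\infty .
\]

In the next proof we split a kernel into a bounded part and a Hilbert--Schmidt part. This device goes back to Cwikel \cite{Cw}; compare the mixed norm estimates in \cite{Rus,JW}. Here it is applied to $G^s$, whose row sums are controlled by Lemma \ref{resolvent}.

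\begin{lem}\label{up}
For every $s>0$,
\begin{equation}\label{upeq}
 n(s)\le\frac{128}{s}\sum_{k\ge1}4^{-k}\,\Phi\Bigl(\frac{s}{16S\omega_k}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $\mu$ has compact support. Put
\[
 \rho(x)=\inf\Bigl\{\sigma>0:\int_{E(x,\sigma)}G_x\,d\mu\le s/4\Bigr\}.
\]
Then $\rho(x)\le G(x,x)$, and $\int_{\{G_x>\rho(x)\}}G_x\,d\mu\le s/4$ by monotone convergence. Write $G^s=K_0+K_1$, where $K_0=G^s$ on the set $\{G(x,y)>\max(\rho(x),\rho(y))\}$ and $K_0=0$ elsewhere.

The kernel $K_0$ is symmetric and non-negative, and $\int K_0(x,y)\,d\mu(y)\le s/4$ because $G^s\le G$. By the Schur test, its norm in $L^2(\mu)$ is at most $s/4$. Further, $K_1(x,y)^2\le(\rho(x)+\rho(y))\,G^s(x,y)$. So Lemma \ref{resolvent} gives $\|K_1\|_{\GS_2}^2\le2s\int\rho\,d\mu$. By \eqref{shift}, $n(s)$ is the number of eigenvalues of $K_0+K_1$ greater than $s/2$. Therefore
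\begin{equation}\label{rho}
 n(s)\le(s/4)^{-2}\|K_1\|_{\GS_2}^2\le\frac{32}{s}\int\rho\,d\mu .
\end{equation}

If $0<\sigma<\rho(x)$, then
\[
 \frac s4<\int_{E(x,\sigma)}G_x\,d\mu\le\sum_{k\ge1}4^k\sigma\,\mu(E(x,4^{k-1}\sigma))
 =4\sum_{k\ge1}h(x,4^{k-1}\sigma).
\]
Hence $h(x,4^{k-1}\sigma)>s/(16S\omega_k)$ for some $k$. It follows that
\[
 \rho(x)\le\sum_{k\ge1}4^{1-k}\meas\{\sigma:h(x,\sigma)>s/(16S\omega_k)\}.
\]
Substituting this in \eqref{rho} proves \eqref{upeq}.
\end{proof}

\subsection{Resistance balls}
Let $U(x,r)=\{y:R(x,y)<r\}$, and define
\begin{equation}\label{Psi}
\begin{gathered}
 r_t(x)=\sup\{r\in(0,G(x,x)]:r\,\mu(U(x,r))\le t\},\\
 \Psi(t)=\int r_t\,d\mu,
\end{gathered}
\end{equation}
with $\sup\varnothing=0$. The function $r\mapsto r\mu(U(x,r))$ is non-decreasing and left continuous, so $r_t(x)\,\mu(U(x,r_t(x)))\le t$. The following estimate is a version of a familiar argument for on-diagonal heat kernel bounds; see \cite{BCK}.

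\begin{lem}\label{upres}
We have $G^t(x,x)\le2r_t(x)$. Consequently $\int_0^tn(s)\,ds\le4\Psi(t)$.
\end{lem}
\begin{proof}
Let $r>r_t(x)$. If $r>G(x,x)$, then $G^t(x,x)\le r$. Otherwise $U(x,r)$ has a subset of finite measure greater than $t/r$. For $u\in\CD$ and $y$ in this subset, \eqref{point} gives $u(x)^2\le2u(y)^2+2r\ba[u]$. Averaging over $y$, we find $u(x)^2\le2r\ba^t[u]$, that is, $G^t(x,x)\le2r$. The second statement follows from \eqref{restrace}.
\end{proof}

\section{Lower bounds}\label{lower}

\subsection{Level sets and eigenvalues}
The following double counting argument takes the place of a covering lemma. It uses only the symmetry of $G$, which is why no doubling condition is needed.

\begin{lem}\label{count}
Let $\mu$ have compact support. Suppose that a Borel function $f\ge0$ and a number $t>0$ satisfy
\[
 \sigma\,\mu\bigl(E(x,\sigma)\cap\{f\le\sigma\}\bigr)\le t
 \qquad\text{for all }x\in X,\ \sigma>0 .
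\]
Then $\Phi(2t)\le2\int f\,d\mu$.
\end{lem}
\begin{proof}
Fix $\sigma$, and let $W=\{f>\sigma\}$ and $Y=\{x\notin W:h(x,\sigma)>2t\}$. For $x\in Y$ the hypothesis gives $\sigma\mu(E(x,\sigma)\cap W)>t$. By symmetry and a second use of the hypothesis,
\begin{align*}
 t\mu(Y)&\le\sigma\int_Y\mu(E(x,\sigma)\cap W)\,d\mu(x)\\
 &=\sigma\int_W\mu(E(y,\sigma)\cap Y)\,d\mu(y)\le t\mu(W).
\end{align*}
Thus $\mu\{x:h(x,\sigma)>2t\}\le2\mu\{f>\sigma\}$. Now integrate over $\sigma$.
\end{proof}

\begin{lem}\label{low}
For every $t>0$,
\[
 \Phi(t)\le8\sum_{\lambda_j>t/8}\lambda_j .
\]
\end{lem}
\begin{proof}
We may assume that $\mu$ has compact support. Put $\varepsilon=t/8$. Let $e_j$ be the $\ba$-orthonormal eigenfunctions of $\BB$ with $\lambda_j>\varepsilon$, let $P$ be the projection onto their span, and let $Q=\sum e_j^2$. Then $\int Q\,d\mu=\sum_{\lambda_j>\varepsilon}\lambda_j$.

For $w=w_{x,\sigma}$, Lemma \ref{maxpr} gives $(Pw)^2\le Q$ pointwise and $\bb[w-Pw]\le\varepsilon$. On $E(x,\sigma)\cap\{4Q\le\sigma\}$ we have $w=\sqrt\sigma$, and hence $w-Pw\ge\sqrt\sigma/2$. So this set has measure at most $4\varepsilon/\sigma$. Apply Lemma \ref{count} with $f=4Q$ and with $4\varepsilon$ in place of $t$.
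\end{proof}

\subsection{Level sets and condensers}
We next produce many test functions with disjoint supports. We choose a family greedily, thin it out at random, and keep each function only where it is the largest. The last step is related to the rounding procedures in \cite{LGT,LRTV}, where the starting point is a system of eigenfunctions.

\begin{lem}\label{pack}
Let $\mu$ have compact support, and suppose that $\bb\le\tau\ba$. Then
\[
 \Phi(t)\le512\,\tau^2t^{-1}N(t/1024),\qquad 0<t\le\tau .
\]
\end{lem}
\begin{proof}
Put $\theta=t/4$. Choose non-negative $w_1,w_2,\ldots\in H$ with $\ba[w_i]\le1$, one after another, so that each new function increases $\int\max_iw_i^2\,d\mu$ by more than $\theta$. By \eqref{point}, this integral never exceeds $\int G(x,x)\,d\mu<\infty$. So after some number $m\ge0$ of steps no further choice is possible. Let $M=\max_{i\le m}w_i^2$, where a maximum over the empty set is $0$, and let $I=\int M\,d\mu$. Then
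\begin{equation}\label{mI}
 m\le I/\theta .
\end{equation}
Since $w_{x,\sigma}$ cannot be added, $\int(w_{x,\sigma}^2-M)_+d\mu\le\theta$. The integrand is at least $\sigma/2$ on $E(x,\sigma)\cap\{2M\le\sigma\}$. Lemma \ref{count}, with $f=2M$ and with $2\theta$ in place of $t$, gives
\begin{equation}\label{PhiI}
 \Phi(t)\le4I .
\end{equation}
We may therefore assume that $m\ge1$.

Let $\xi_1,\dots,\xi_m$ be independent random variables, equal to $1$ with probability $p=\theta/(4\tau)$ and to $0$ otherwise. Put
\[
 u_i=\Bigl(\xi_iw_i-\max_{j\ne i}\xi_jw_j\Bigr)_+ .
\]
Then $u_iu_j=0$ for $i\ne j$, and $\bb[u_i]\le\bb[w_i]\le\tau$. The map of $\R^m$ with components $(z_i-\max_{j\ne i}(z_j)_+)_+$ is continuous and piecewise linear. On each piece at most one component is non-zero, and it has the form $z_i$ or $z_i-z_j$. So the map is $\sqrt2$-Lipschitz, and (M) and \eqref{mI} give
\begin{equation}\label{energy}
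 \mathbb E\sum_i\ba[u_i]\le2pm\le2pI/\theta .
\end{equation}

Fix $y\in X$, and choose $i$ with $w_i(y)^2=M(y)$. Since $(\alpha-\beta)_+^2\ge\alpha^2/2-\beta^2$ for $\alpha,\beta\ge0$, we have
\[
 u_i(y)^2\ge\xi_i\Bigl(\frac12M(y)-\sum_{j\ne i}\xi_jw_j(y)^2\Bigr).
\]
The index $i$ is not random. Taking expectations and integrating over $y$, we obtain
\begin{equation}\label{mass}
 \mathbb E\sum_i\bb[u_i]\ge\frac{pI}2-p^2m\tau\ge\frac{pI}4 .
\end{equation}
By \eqref{energy} and \eqref{mass}, there is a realization for which
\[
 \sum_i\Bigl(\bb[u_i]-\frac\theta{16}\ba[u_i]\Bigr)\ge\frac{pI}8 .
\]
Each term is at most $\tau$, so at least $pI/(8\tau)=\theta I/(32\tau^2)$ terms are positive. By Lemma \ref{cond}, $N(\theta/256)\ge\theta I/(32\tau^2)$. Together with \eqref{PhiI} this proves the lemma.
\end{proof}

\subsection{Resistance balls}
We now reverse Lemma \ref{upres} after integration over $x$. The key identity \eqref{foster} is a form of Foster's network theorem \cite{Fos}.

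\begin{lem}\label{lowres}
For every $t>0$ we have $\Psi(t)\le3\int_0^tn(s)\,ds$.
\end{lem}
\begin{proof}
Restricting $\mu$ to a compact set can only increase $r_t$ and decrease $n(s)$. By monotone convergence we may thus assume that $\mu$ has compact support. Put
\[
 g(x)=G^t(x,x),\qquad d\nu_x(y)=t^{-1}G^t(x,y)\,d\mu(y),
\]
and $\kappa(x)=G(x,x)(1-\nu_x(X))$. By Lemma \ref{resolvent}, $\nu_x(X)\le1$ and
\[
 g(x)=\kappa(x)+\int\bigl(G(x,x)-G(x,y)\bigr)\,d\nu_x(y).
\]
The measure $d\nu_x(y)\,d\mu(x)$ is symmetric in $x$ and $y$. Hence
\begin{equation}\label{foster}
 \int g\,d\mu=\int\kappa\,d\mu+\frac12\iint R(x,y)\,d\nu_x(y)\,d\mu(x).
\end{equation}
Let $r=r_t(x)$ and $U=U(x,r)$. Lemma \ref{maxpr} for $\ba^t$ gives $G^t(x,y)\le g(x)$, so $r\nu_x(U)\le t^{-1}g(x)\,r\mu(U)\le g(x)$. Since $R(x,\cdot)\ge r$ outside $U$, and $r\le G(x,x)$,
\begin{align*}
 r&=r\nu_x(U)+r\nu_x(X\setminus U)+r(1-\nu_x(X))\\
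 &\le g(x)+\int R(x,y)\,d\nu_x(y)+\kappa(x).
\end{align*}
Integrating and using \eqref{foster}, we get $\Psi(t)\le3\int g\,d\mu$. It remains to apply \eqref{restrace}.
\end{proof}

\section{Estimates in Schatten classes}\label{main}

In this section we assume only (M) and (G), and $\mu$ is any Radon measure. The sign $\asymp$ denotes a two-sided estimate with constants depending only on $q$.

\subsection{The criterion in terms of capacities}

\begin{thm}\label{capthm}
There are absolute constants $c,C>0$ such that, for all $s>0$,
\begin{equation}\label{capeq}
 N(2s)\le n(s)\le C\sum_{k\ge1}2^{-k}N\Bigl(\frac{cs}{k\log^2(k+1)}\Bigr).
\end{equation}
For every $q\in(0,\infty)$,
\[
 \|\BB\|_{\GS_q}^q\asymp\sum_j\gamma_j^q,\qquad
 \|\BB\|_{\Sigma_q}^q\asymp\sup_j\,j\gamma_j^q .
\]
An operator $\BB\in\Sigma_q$ lies in $\Sigma_q^{(0)}$ if and only if $j\gamma_j^q\to0$.
\end{thm}
\begin{proof}
The left inequality is Lemma \ref{cond}, $1^\circ$. For the right one we may assume that $\mu$ has compact support. Put $t_k=s/(32S\omega_k)\le s$. By \eqref{shift} and Lemma \ref{up} for the form $\ba^s$,
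\[
 n(s)=n^s(s/2)\le\frac{256}s\sum_k4^{-k}\Phi^s(t_k).
\]
We have $\bb\le s\ba^s$, so Lemma \ref{pack} applies to $\ba^s$ with $\tau=s$. Passing from $\ba$ to $\ba^s$ increases capacities, so $N^s\le N$. Hence
\[
 \Phi^s(t_k)\le2^{14}S\,s\,\omega_k\,N(t_k/1024).
\]
Since $2^{-k}\omega_k$ is bounded, \eqref{capeq} follows.

Now multiply \eqref{capeq} by $qs^{q-1}$ and integrate, or multiply by $s^q$ and take the supremum. As $\sum_k2^{-k}\omega_k^q<\infty$, we obtain the two equivalences. The last statement follows from \eqref{capeq} by dominated convergence.
\end{proof}

\begin{rem}
The series in \eqref{capeq} cannot be replaced by one term. In fact $k\log^2(k+1)$ cannot be replaced by any positive sequence $\omega_k'=o(k)$. To see this, let $X=\{0,1\}^d$, let $\mu$ be the counting measure, and let
\[
 \ba[u]=\sum_{e=(v,v')}(u(v)-u(v'))^2+\sum_vu(v)^2 .
\]
The eigenvalues of $\BB$ are $(1+2l)^{-1}$, with multiplicities $\binom dl$. So $n(1/4)\ge d+1$. Gross's logarithmic Sobolev inequality \cite{Gr} states that the first sum in $\ba[u]$ is at least $\sum_vu(v)^2\log(2^du(v)^2/\bb[u])$. By Jensen's inequality this is at least $\bb[u]\log(2^d/\#\Omega)$ when $u$ vanishes outside $\Omega$. Hence $\gamma_j\le(1+\log j)^{-1}$ and $N(s)\le e^{1/s}$. With $\omega'_k$, the right side of \eqref{capeq} at $s=1/4$ would be bounded independently of $d$. We do not know whether the factor $\log^2(k+1)$ can be dropped.
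\end{rem}

\subsection{The criteria in terms of the Green function}
Recall that $\Phi$ and $\Psi$ are defined in \eqref{Phi} and \eqref{Psi}.

\begin{thm}\label{greenthm}
$1^\circ$ For $1<q<\infty$,
\begin{gather*}
 \|\BB\|_{\GS_q}^q\asymp\int d\mu(x)\int_0^{G(x,x)}\bigl(\sigma\,\mu(E(x,\sigma))\bigr)^{q-1}d\sigma,\\
 \|\BB\|_{\Sigma_q}^q\asymp\sup_{t>0}t^{q-1}\Phi(t).
\end{gather*}

$2^\circ$ For all $t>0$,
\begin{equation}\label{twosided}
 \frac14\sum_j\min(\lambda_j,t)\le\Psi(t)\le3\sum_j\min(\lambda_j,t).
\end{equation}
For $0<q<1$,
\begin{gather*}
 \|\BB\|_{\GS_q}^q\asymp\int d\mu(x)\int_0^{G(x,x)}\bigl(r\,\mu(U(x,r))\bigr)^{q-1}dr,\\
 \|\BB\|_{\Sigma_q}^q\asymp\sup_{t>0}t^{q-1}\Psi(t).
\end{gather*}

In either case, an operator $\BB\in\Sigma_q$ lies in $\Sigma_q^{(0)}$ if and only if the expression under the supremum tends to zero as $t\to0$.
\end{thm}
For $q=1$ both double integrals become the exact formula \eqref{trace}.
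\begin{proof}
$1^\circ$ By Fubini's theorem the double integral equals $(q-1)\int_0^\infty t^{q-2}\Phi(t)\,dt$. By Lemma \ref{low} this is at most $8^q\sum_j\lambda_j^q$. For the opposite bound, multiply \eqref{upeq} by $qs^{q-1}$, integrate, and use $\sum_k4^{-k}\omega_k^{q-1}<\infty$.

In the same way \eqref{upeq} gives $\sup s^qn(s)\le C_q\sup t^{q-1}\Phi(t)$. The converse follows from Lemma \ref{low} and
\[
 \sum_{\lambda_j>t}\lambda_j=tn(t)+\int_t^\infty n(s)\,ds\le\frac q{q-1}\,t^{1-q}\,\|\BB\|_{\Sigma_q}^q .
\]

$2^\circ$ Lemmas \ref{upres} and \ref{lowres} give \eqref{twosided}. By monotonicity, $r_t(x)$ is the Lebesgue measure of the set of $r\in(0,G(x,x))$ with $r\mu(U(x,r))\le t$. Hence the double integral equals $(1-q)\int_0^\infty t^{q-2}\Psi(t)\,dt$. The first equivalence now follows from \eqref{twosided} and
\[
 (1-q)\int_0^\infty t^{q-2}\min(\lambda,t)\,dt=\lambda^q/q .
\]
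The second follows from \eqref{twosided} and
\[
 tn(t)\le\int_0^tn(s)\,ds\le\frac{t^{1-q}}{1-q}\,\|\BB\|_{\Sigma_q}^q .
\]

The statements on $\Sigma_q^{(0)}$ follow from the same inequalities by dominated convergence.
\end{proof}

\section{Graphs: asymptotics and special cases}\label{graphs}

\subsection{The Weyl law}
Let $\Gamma$ be a metric graph, and let $d\mu=V\,dy$ with $0\le V\in L^1_{\rm loc}(\Gamma)$. Below, $K$ runs over the finite unions of closed edges. We use the classical formula for one edge \cite[Theorem 4.6]{BS}: the counting function $n_e$ of $\bb$ on the space $H^{1,0}(e)$ of $H^1$-functions vanishing at the ends of $e$ satisfies
\begin{equation}\label{edge}
 \lim_{s\to0}s^{1/2}n_e(s)=\frac1\pi\int_e\sqrt V\,dy .
\end{equation}

\begin{thm}\label{weylthm}
The relation
\begin{equation}\label{weyl}
 \lim_{s\to0}s^{1/2}n(s)=\frac1\pi\int_\Gamma\sqrt V\,dy<\infty
\end{equation}
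holds if and only if
\begin{equation}\label{tail}
 \inf_K\ \limsup_{t\to0}\ t^{-1/2}\int_{\Gamma\setminus K}r_t\,V\,dy=0 .
\end{equation}
\end{thm}
\begin{proof}
Let $\CD_K=\{u\in\CD:u|_K=0\}$. The form $\ba$ on $\CD_K$ satisfies (M) and (G). Let $n_K$ be the corresponding counting function, and put $L(K)=\limsup_{s\to0}s^{1/2}n_K(s)$. The functions in $\CD$ that vanish at the $m_K$ vertices of $K$ form the sum of $\CD_K$ and the spaces $H^{1,0}(e)$, $e\subset K$. This sum is orthogonal for both $\ba$ and $\bb$. Therefore
\begin{equation}\label{decouple}
 n_K(s)+\sum_{e\subset K}n_e(s)\le n(s)\le m_K+n_K(s)+\sum_{e\subset K}n_e(s).
\end{equation}
By \eqref{edge} and \eqref{decouple},
\begin{gather*}
 \liminf_{s\to0}s^{1/2}n(s)\ge\frac1\pi\int_\Gamma\sqrt V\,dy,\\
 \limsup_{s\to0}s^{1/2}n(s)=L(K)+\frac1\pi\int_K\sqrt V\,dy .
\end{gather*}
So \eqref{weyl} is equivalent to $\inf_KL(K)=0$. It remains to compare $L(K)$ with the upper limit in \eqref{tail}, which we denote by $\Theta(K)$.

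The diagonal of the Green function of $\ba^t$ on $\CD_K$ vanishes on $K$. Elsewhere it is at most $G^t(x,x)$, which is at most $2r_t(x)$ by Lemma \ref{upres}. Applying \eqref{restrace} on $\CD_K$, we get $tn_K(t)\le4\int_{\Gamma\setminus K}r_t\,d\mu$. Thus $L(K)\le4\Theta(K)$.

Conversely, let $\mu'$ be the restriction of $\mu$ to $\Gamma\setminus K$. Its radii $r_t'$ satisfy $r_t'\ge r_t$. By \eqref{decouple} for $\mu'$, its counting function is at most $m_K+n_K$. Lemma \ref{lowres} for $\mu'$ gives
\[
 \int_{\Gamma\setminus K}r_t\,d\mu\le3\int_0^t(m_K+n_K(s))\,ds .
\]
Thus $\Theta(K)\le6L(K)$.
\end{proof}

The next statement extends Theorem 5.5 of \cite{RS10} to all metric graphs.

\begin{cor}\label{suff}
Let $G_e=\max\{l_e,\max_{x\in e}G(x,x)\}$, and suppose that $A=\sum_e(G_e\mu(e))^{1/2}$ is finite. Then $n(s)\le12As^{-1/2}$ for all $s>0$, and \eqref{weyl} holds.
\end{cor}
\begin{proof}
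Put $z=(G_e\mu(e)/t)^{1/2}$. We claim that $\int_er_t\,d\mu\le3tz$. For $z\le1$ this follows from $r_t\le G_e$. For $z>1$, cut $e$ into $k=\lceil z\rceil$ equal intervals. If $x$ lies in such an interval $I$, then either $r_t(x)\le l_e/k$, or $I\subset U(x,r_t(x))$ by \eqref{Rd} and so $r_t(x)\mu(I)\le t$. Hence $\int_er_t\,d\mu\le\mu(e)l_e/k+kt\le3tz$. Summing over the edges gives $\Psi(t)\le3At^{1/2}$ and \eqref{tail}. Now apply Lemma \ref{upres} and Theorem \ref{weylthm}.
\end{proof}

\begin{rem}
Suppose, as in \cite[Section 5]{RS10}, that the degrees are bounded, $0<l_-\le l_e\le l_+$, and $D>2$. The Sobolev inequality \cite[Section 3]{RS10} bounds $G(v,v)$ at the vertices, so $G$ is bounded by \eqref{point} and \eqref{Rd}. Hence $G_e$ is comparable to $l_e$, and the hypothesis of Corollary \ref{suff} is that of \cite[Theorem 5.5]{RS10}.

Testing \eqref{point} with $(\varepsilon-\dist(x,\cdot))_+$, $\varepsilon\le l_-/2$, gives $G(x,x)\ge c$ and $R(x,y)\ge c\min(\dist(x,y),1)$. Together with \eqref{Rd}, this shows that $r_t(x)$ is comparable, uniformly in $x$, $t$ and $\mu$, to
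\[
 \sup\bigl\{r\in(0,1]:r\,\mu\{y:\dist(x,y)<r\}\le t\bigr\}.
\]
So for these graphs the criteria for $\Sigma_{1/2}$ and for the Weyl law involve only the integrals of $V$ over ordinary balls.
\end{rem}

\subsection{The lattice}
We finish by working out Theorem \ref{greenthm} for the basic example of \cite{RS09,RS10}. Let $d\ge3$. Let $X\subset\R^d$ be either $\Z^d$ with unit weights, or the metric graph formed by the unit segments joining its neighboring points. Here $D=d$. For a dyadic cube $Q=2^k(m+[0,1)^d)$, with $m\in\Z^d$ and $k\ge0$, put
\[
 \beta_Q=2^{-k(d-2)}\mu(Q\cap X).
\]
The resulting criterion has the form familiar from the Euclidean theory \cite{Fef,KS,RoSe}.

\begin{cor}\label{lattice}
For $1<q<\infty$, with constants depending only on $q$ and $d$,
\[
 \|\BB\|_{\GS_q}\asymp\|\{\beta_Q\}\|_{\ell^q},\qquad
 \|\BB\|_{\Sigma_q}\asymp\|\{\beta_Q\}\|_{\ell^q_w}.
\]
In particular, the number of negative eigenvalues of $-\Delta-\alpha V$ is bounded by $C\alpha^{d/2}$ for all $\alpha>0$, with some $C$, if and only if $\{\beta_Q\}\in\ell^{d/2}_w$.
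\end{cor}
\begin{proof}
The function $G(x,y)$ is comparable to $(1+|x-y|)^{2-d}$. For $\Z^d$ this is classical \cite[Theorem 4.3.1]{LL}. On the metric graph, $H$ is the orthogonal sum of the edgewise linear functions and the spaces $H^{1,0}(e)$. So $G$ is the bilinear interpolation of the discrete Green function plus the Dirichlet Green functions of the edges. The latter take values in $[0,1/4]$, and the same estimate follows.

Let $\vartheta=2^{d-2}$, and let $Q$ have side $2^k$. There are $c_1,c_2>0$, depending only on $d$, such that $G\le c_2$ everywhere and, for $x\in Q$,
\[
 G(x,y)\ge c_1\vartheta^{-k}\ \ (y\in Q),\qquad G(x,y)\le c_2\vartheta^{-k}\ \ (y\notin3Q).
\]
If $c_1\vartheta^{-k}/2<\sigma<c_1\vartheta^{-k}$, then $h(x,\sigma)\ge c_1\beta_Q/2$ on $Q$. These intervals of $\sigma$ are disjoint for different $k$. If $c_2\vartheta^{-k}\le\sigma<c_2\vartheta^{1-k}$, then $h(x,\sigma)\le3^dc_2\vartheta\,\beta_{Q^*}$ on $Q$, where $Q^*$ is a cube of largest measure among the $3^d$ dyadic cubes of side $2^k$ forming $3Q$. These intervals cover $(0,c_2\vartheta)$. Also $\beta_Q\le\beta_{Q^*}$, and each cube serves as $Q^*$ at most $3^d$ times. Consequently,
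\[
 c\sum_{\beta_Q>Ct}\beta_Q\le\Phi(t)\le C\sum_{\beta_Q>ct}\beta_Q
\]
with $c,C$ depending only on $d$. Insert this in Theorem \ref{greenthm}, $1^\circ$. The computations in its proof, with $\beta_Q$ in place of $\lambda_j$, give both equivalences.
\end{proof}

\end{document}
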